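# The exact worst case of SGD with momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Gao and Yin proved that SGD with momentum β matches the nonconvex bound of SGD when the stepsize is at most about (1−β)/(4L). We prove a bound for all stepsizes up to (1+β)/L, and both of its constants are optimal. We also determine the worst-case noise floor for every stepsize and momentum. The same method handles arbitrary parameter schedules. For strongly convex objectives, it replaces the condition number in the last-iterate noise floor by a logarithm, which we show is necessary.

## 1. Setting and previous results

Let $f:\mathbb R^d\to\mathbb R$ be differentiable, with $f^*=\inf f>-\infty$ and

$$f(y)\le f(x)+\langle\nabla f(x),y-x\rangle+\tfrac L2\|y-x\|^2\quad\text{for all }x,y.\tag{S}$$

This is the definition of smoothness in [1]. It holds whenever $\nabla f$ is $L$-Lipschitz. SGD with momentum (SGDM) starts from a fixed $x_1$ and $m_0=0$, and iterates

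$$m_k=\beta m_{k-1}+(1-\beta)(g_k+\xi_k),\qquad x_{k+1}=x_k-\alpha m_k,\qquad g_k=\nabla f(x_k).$$

Here $\alpha>0$ and $0\le\beta<1$. The noise $\xi_k$ has mean zero given the past, and $\sigma_k^2:=\mathbb E\|\xi_k\|^2\le\sigma^2$. Write

$$h=L\alpha,\quad \delta=1-\beta,\quad F_k=\mathbb Ef(x_k)-f^*,\quad \Delta=F_1,\quad G_k=\mathbb E\|g_k\|^2 .$$

**Constant parameters.** The main theorem of Liu, Gao and Yin [1] states that

$$\frac1K\sum_{k=1}^KG_k\le\frac{2\Delta}{\alpha K}+\Big(1+\frac{\beta+5\beta^2}{8(1+\beta)}\Big)h\sigma^2
\quad\text{if}\quad h\le\min\Big\{\frac{\delta}{4-\beta+\beta^2},\frac{\delta}{\sqrt{8(\beta+\beta^2)}}\Big\}.$$

The unconstrained theorem of Mai and Johansson [2] also assumes $h=O(\delta)$. Defazio [3] gives a refined Lyapunov inequality whose displacement term is nonpositive when $\beta h\le1-\beta^2$. (The wider range printed in [3] does not follow from the coefficient displayed there.) Wang and Yurtsever [4] treat a broader family of methods, and Z. Liu [5] extends [1] to heavy-tailed noise.

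Kondo and Iiduka [6] allow $h<1+\beta$ and prove
$$\min_{k\le K}G_k\le \frac{2\Delta}{\delta\alpha K}+\sigma^2.$$
Their noise term does not shrink with the stepsize. Without noise, convergence for $h<2$ is classical [7]. The stationary variance on quadratics is also known [8].

**Schedules.** The multistage theorem of [1] requires $\alpha_k\beta_k/(1-\beta_k)$ to be constant. Its hypotheses let the stepsize fall by a total factor of less than 9. The analysis in [3] does not support stepsize drops at fixed momentum. The analysis in [6] does, but keeps the nonvanishing term $\sigma^2$.

**Convex objectives.** For $\mu$-strongly convex $f$ and $h=O(\delta)$, [1] proves linear convergence to a floor $O((L/\mu)\alpha\sigma^2)$. For convex $f$ and $h\le 1$, [4] bounds the averaged iterate. Last-iterate bounds are known for time-varying momentum [4, 9] and for plain SGD [10, 11]. For nonsmooth objectives, constant momentum incurs a logarithmic loss [12].

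## 2. New results

For $h\le1+\beta$, define

$$q=\frac{1+\beta}{1-\beta},\qquad \rho=\frac{h}{2-h/q}\in(0,1],\qquad \tau=\frac{1+q\rho}{h}=\frac12\Big(\rho+\frac1\rho+q+\frac1q\Big).$$

The last equality follows from $2/h=1/\rho+1/q$.

**Theorem 1 (quadratics are the worst case).** If $L\alpha\le1+\beta$, then for every $K\ge1$,

$$\frac1K\sum_{k=1}^KG_k\le R_K:=\frac{\tau L\Delta}{K}+\rho\sigma^2 .$$

For $f(x)=Lx^2/2$ on $\mathbb R$, any starting point, and i.i.d. noise $\pm\sigma$, the left side is at least $(1-3\tau/K)R_K$.

Taking $\sigma=0$ or $\Delta=0$ and letting $K\to\infty$ shows that neither $\tau$ nor $\rho$ can be lowered, even if the other is raised. We note three consequences.

* For $h\le1$ we have $\rho\le h$ and $q\rho/h\le q^2/(2q-1)\le(q+1)/2=1/\delta$. So for **every** $\beta$ and every $\alpha\le1/L$,
$$\frac1K\sum_{k=1}^KG_k\le\frac{\Delta}{\alpha K}+\frac{L\Delta}{(1-\beta)K}+L\alpha\sigma^2 .$$
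This improves the bound of [1] throughout its range. The range of Theorem 1 is about 74 times larger at $\beta=0.9$, and about 790 times larger at $\beta=0.99$.
* At $h=1+\beta$, $R_K$ equals the bound of [6]. For every smaller stepsize, both coefficients are strictly smaller than those of [6]. At $\beta=0$, $R_K$ is the Ghadimi–Lan bound [13].
* At equal stepsize, momentum strictly lowers the worst-case noise floor, from $h\sigma^2/(2-h)$ to $\rho\sigma^2$. At equal noise floor, it adds exactly $\frac{2\beta^2}{1-\beta^2}\frac{L\Delta}K$ to the bound.

Next, let $N(h,\beta)$ be the infimum of the numbers $N'$ for which some finite $A=A(\alpha,\beta,L)$ gives
$$\frac1K\sum_{k\le K}G_k\le \frac{A\Delta}K+N'\sigma^2$$
for all $K$, all dimensions and all problems as in Section 1.

**Theorem 2 (the noise floor for all parameters).** Let $r$ be the positive root of $2r(r-\beta)=h(1-\beta)$. Then

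$$N(h,\beta)=\begin{cases}\rho,&0<h\le1+\beta,\\[2pt] \dfrac{(r-\beta)^2}{1-r^2},&1+\beta<h<2,\\[6pt] \infty,&h\ge2.\end{cases}$$

In the middle range the bound holds with $N'=N$ and $A=2N/(\alpha\delta)$.

Now let step $k$ use deterministic parameters $\alpha_k>0$ and $\beta_k\in[0,1)$. Fix any $\ell_{K+1}\ge0$ and define, backwards in time,

$$\ell_k=\beta_k(\alpha_k+\ell_{k+1}),\qquad \eta_k=(1-\beta_k)(\alpha_k+\ell_{k+1}).$$

Then $\sum\eta_k=\sum\alpha_k+\ell_{K+1}-\ell_1$, with sums over $1\le k\le K$. When $\ell_{K+1}=0$, we have $x_{K+1}=x_1-\sum\eta_k(g_k+\xi_k)$. Thus $\eta_k$ is the total weight given to the $k$th gradient.

**Theorem 3 (schedules).**

(a) For any schedule with $\theta:=L\max_{k\le K}(\alpha_k+2\ell_{k+1})<1$,
$$(1-\theta)\sum\eta_kG_k\le\Delta+\frac{L\sigma^2}2\sum\eta_k^2 .$$
In particular, $\theta\le1/2$ whenever $\ell_{K+1}=0$ and $\alpha_k\le(1-\beta_k)/(6L)$ for all $k$.

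(b) Let $\beta_k\equiv\beta$, $\ell_{K+1}=0$ and $(1+\beta)/L>\alpha_1\ge\dots\ge\alpha_K$. Put $p_k=\frac{L\alpha_k}{2(1-L\alpha_k/(1+\beta))}$. Then
$$\sum\eta_kG_k\le\Big(1+\frac{2p_1}{1-\beta}\Big)\Delta+\sigma^2\sum\alpha_kp_k,\qquad \sum\eta_k\ge\sum\alpha_k-\frac{\alpha_1\beta}{1-\beta}.$$

Part (a) needs no monotonicity and no minimum stage length. It contains the multistage theorem of [1]: taking $\ell_{K+1}=1/(24\sqrt2L)$ there gives $\eta_k=\alpha_k$ and $\theta<0.09$. In part (b), $p_k\le L\alpha_k$ whenever $L\alpha_k\le(1+\beta)/2$. So step decay and cosine decay at fixed momentum have a noise term of the same order as for SGD.

**Theorem 4 (last iterate).** Let $f$ be convex with minimizer $x^*$, and let the parameters be constant with $\alpha\le1/L$.

(a) For all $K\ge1$,
$$F_{K+1}\le\frac{3\|x_1-x^*\|^2}{2\alpha K}+\frac{6\Delta}{\delta K}+3\alpha\sigma^2\big(1+\log(1+\delta K/3)\big).$$

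(b) Suppose $f$ is $\mu$-strongly convex. Put $\nu=\big(\frac1{2\alpha\mu}+\frac4\delta\big)^{-1}$ and $\bar\kappa=\min\{\frac L\mu,\frac{\delta}{\alpha\mu}\}$. Then
$$F_{K+1}\le150\,e^{-\nu K}\Delta+75\,\alpha\sigma^2\log(4+\bar\kappa).$$

(c) There is an absolute constant $c_0>0$ with the following property. For all such parameters and all large $K$, some quadratic with spectrum in $[\mu,L]$, with $\Delta=0$ and independent noise, has $F_{K+1}\ge c_0\,\alpha\sigma^2\log(4+\bar\kappa)$.

In the stepsize range of [1], the exponent $\nu$ also exceeds the exponent $\alpha\mu/(1+8\mu/L)$ proved there.

**Scope.** To our knowledge, these theorems are new for $\beta>0$. All the upper bounds, and the lower bounds in Theorems 1 and 4, also hold in the class of functions with $L$-Lipschitz gradient. The examples in Theorem 2 for $h>1+\beta$ satisfy (S), but their gradients have a larger Lipschitz constant. We do not determine the exact floor for the smaller class in that range. The noise in Theorem 4(c) is not identically distributed, which Assumption 1 of [1] permits.

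## 3. A one-step inequality

Minimizing (S) over $y$, and then substituting the result into (S), gives

$$\|\nabla f(x)\|^2\le2L(f(x)-f^*),\qquad \sqrt{f(y)-f^*}\le\sqrt{f(x)-f^*}+\sqrt{L/2}\,\|y-x\|.\tag{1}$$

In particular $\nabla f$ grows at most linearly, so all expectations below are finite. Put

$$M_k=\mathbb E\|m_{k-1}\|^2,\qquad X_k=\mathbb E\langle g_k,m_{k-1}\rangle,\qquad Y_k=\mathbb E\langle g_k,m_k\rangle,$$

so that $M_1=X_1=0$. Potentials containing the cross term $X_k$ appear in Gadat, Panloup and Saadane [14]. We estimate such a potential using only inequalities that are exact on $Lx^2/2$.

**Lemma 5.** Let step $k$ use parameters $(\alpha,\beta)$. Let $a,b,c\ge0$, $B=b+\alpha a$ and $C\ge c+L\alpha(b+\alpha a/2)$. Then

$$aF_{k+1}-bX_{k+1}+cM_{k+1}\le aF_k-\beta(B-2\delta C)X_k+\beta^2CM_k-\delta(B-\delta C)G_k+\delta^2C\sigma_k^2 .$$

Equality holds if $f(x)=Lx^2/2$ and $C$ takes its smallest allowed value.

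*Proof.* Apply (S) from $x_k$ to $x_{k+1}$ to get the first inequality below. Adding (S) in the reverse direction gives the second:

$$F_{k+1}\le F_k-\alpha Y_k+\tfrac{\alpha h}2M_{k+1},\qquad -X_{k+1}\le-Y_k+hM_{k+1}.\tag{2}$$

Both are equalities for $Lx^2/2$. By (2), the left side of the lemma is at most $aF_k-BY_k+CM_{k+1}$. Since the noise is conditionally centered,

$$Y_k=\beta X_k+\delta G_k,\qquad M_{k+1}=\beta^2M_k+2\beta\delta X_k+\delta^2(G_k+\sigma_k^2).\tag{3}$$

Substituting these proves the lemma. ∎

## 4. Proof of Theorem 1

**Upper bound.** Choose

$$a=\tau L=\frac{1+q\rho}{\alpha},\qquad b=\frac{\beta(1-\rho)}\delta,\qquad C=\frac\rho{\delta^2},\qquad c=\beta^2C .$$

Here $b\ge0$ because $\rho\le1$. We have $B=(1+\rho)/\delta$, and therefore

$$L\alpha\Big(b+\frac{\alpha a}2\Big)=\frac h2(b+B)=\frac h2(q+\rho)=q\rho=C-c .$$

Also $\beta(B-2\delta C)=b$ and $\delta(B-\delta C)=1$. For $\Phi_k=aF_k-bX_k+cM_k$, Lemma 5 thus reads

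$$\Phi_{k+1}\le\Phi_k-G_k+\rho\sigma_k^2.\tag{4}$$

Young's inequality and (1) give

$$b|X_k|\le cM_k+\frac{(1-\rho)^2}{4\rho}G_k\le cM_k+\frac{(1-\rho)^2}{2\rho}LF_k\le cM_k+aF_k .$$

Hence

$$0\le\Phi_k\le2aF_k+2cM_k.\tag{5}$$

Since $\Phi_1=\tau L\Delta$, summing (4) proves the upper bound.

**Lower bound.** On $Lx^2/2$, (4) is an equality, so $\sum_{k\le K}G_k=KR_K-\Phi_{K+1}$. It suffices to show that $\Phi_{K+1}\le3\tau R_K$.

Consider two auxiliary runs on this quadratic. The first, marked $'$, starts at $x_1$ and has no noise. The second, marked $''$, starts at $0$ and has noise only at step 1. Both decay geometrically, because the roots of $z^2-(1+\beta-h\delta)z+\beta$ lie in the open unit disc when $0<h\delta<2(1+\beta)$. With sums over all $k\ge1$, equality in (4) gives
$$\sum G'_k=\tau L\Delta,\qquad \sum G_k''=\rho\sigma^2.$$

For either run, summing the equalities (2) gives $\sum Y_k\ge\frac h2\sum M_k$ and $\sum X_k=\sum Y_k-h\sum M_k$. By (3),

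$$\delta\sum G_k=\delta\sum Y_k+\beta h\sum M_k\ge\frac{(1+\beta)h}2\sum M_k .$$

Consequently

$$c\sum M_k\le\frac{2c}{qh}\sum G_k=\frac{\beta^2(1+\rho/q)}{1-\beta^2}\sum G_k\le\tau\sum G_k ,$$

where we used $\tau\ge(q+1/q)/2=(1+\beta^2)/(1-\beta^2)$. On this quadratic $2aF_k=\tau G_k$. So (5) yields $\sum\Phi_k\le3\tau\sum G_k$ for either run.

The original run is the first run plus independent, centered, time-shifted copies of the second. Since $\Phi_k$ is the expectation of a quadratic form in the state, and $\Phi'_k$ is nonincreasing,

$$\Phi_{K+1}=\Phi'_{K+1}+\sum_{k=2}^{K+1}\Phi''_k\le\frac{3\tau\cdot\tau L\Delta}K+3\tau\rho\sigma^2=3\tau R_K .\qquad∎$$

## 5. Proof of Theorem 2

The case $h\le1+\beta$ follows from Theorem 1. Let $h>1+\beta$. Then $r>\beta$ and

$$r^2+(r-\beta)^2=\beta^2+h\delta>1,\tag{6}$$

so $r^2>1/2$. Moreover, $r<1$ if and only if $h<2$.

**Upper bound for $h<2$.** Write $N=(r-\beta)^2/(1-r^2)$, which exceeds 1 by (6). Set

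$$w=\frac{\beta(N-1)}{2r-\beta}\in[0,N-1],\qquad t=\frac{r-\beta}\delta,$$
$$a=\frac{1+N+w}{\alpha\delta},\qquad b=0,\qquad C=\frac N{\delta^2},\qquad c=\beta^2C+wt^2 .$$

Using $h\delta/2=r(r-\beta)$, we find

$$\delta^2\Big(c+\frac{L\alpha^2a}2\Big)=\beta^2N+(r-\beta)\big[w(2r-\beta)+r(1+N)\big]=r^2N+(r-\beta)^2=N .$$

So Lemma 5 applies. Its coefficients satisfy $-\beta(B-2\delta C)=2wt$ and $\delta(B-\delta C)=1+w$. Therefore

$$aF_{k+1}+cM_{k+1}\le aF_k+cM_k-G_k-w\,\mathbb E\|g_k-tm_{k-1}\|^2+N\sigma^2 .$$

Summing proves the bound, since $a\le2N/(\alpha\delta)$.

**Lower bound.** We prescribe a trajectory and interpolate a function through it, as in performance estimation [15]. By scaling, take $L=1$, and put $\gamma=\alpha\delta$. Fix $s$ with
$$\max\{\beta,2^{-1/2}\}<s<\min\{r,1\},$$
and let $\lambda=(s-\beta)/\gamma$. Then $2\lambda s<1$, and hence $0<\lambda<s$. Choose $\omega\in(\lambda^2,1)$ so close to 1 that $2\lambda s<\omega(1-s^2)+s^2$.

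Let $y_0=v_0=0$ and $P_0(y)=y^2/2$. For $i\ge1$, let

$$y_i=\sum_{n=0}^{i-1}s^n,\qquad v_i=\frac\omega2s^{2i-2},\qquad P_i(y)=v_i-\lambda s^{i-1}(y-y_i)+\frac12(y-y_i)^2 .$$

Extend by reflection: $y_{-i}=-y_i$, $v_{-i}=v_i$ and $P_{-i}(y)=P_i(-y)$.

We claim that $P_i(y_j)>v_j$ whenever $i\ne j$. By symmetry we may assume $i\ge0$.

* If $i=0$, or if $j\le0<i$, then $P_i(y_j)\ge\frac12>v_j$.
* If $1\le i<j$, then $P_i$ increases on $[y_{i+1},\infty)$ because $\lambda<s$. So
$$P_i(y_j)\ge P_i(y_{i+1})=\tfrac12s^{2i-2}(\omega-2\lambda s+s^2)>v_{i+1}\ge v_j .$$
* If $1\le j<i$, the linear term of $P_i(y_j)$ is positive. Since $s^2>1-s^2$,
$$(y_i-y_j)^2\ge\sum_{n=j}^{i-1}s^{2n}>s^{2j-2}-s^{2i-2}\ge2(v_j-v_i).$$

This proves the claim. Hence $\phi_0=\min_{|i|\le K}P_i$ equals $P_i$ near $y_i$ for $|i|\le K$. It is positive away from $0$, because $\omega>\lambda^2$.

The function $\psi_0=y^2/2-\phi_0$ is even, convex and piecewise affine, with finitely many kinks. Convolve it with a smooth even probability density of small support, and call the result $\psi$. Then $\psi$ is convex, uniformly close to $\psi_0$, and equal to $\psi_0$ away from the kinks. If the support is small enough, $\phi=y^2/2-\psi$ is smooth, even and nonnegative, and agrees with $P_i$ near each $y_i$. Convexity of $\psi$ is exactly (S) for $\phi$.

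Take $d=K^3$, $f(x)=\sum_{n=1}^d\phi(x^{(n)})$ and $x_1=0$, so that $\Delta=0$. Let the $\xi_k$ be i.i.d. and uniform on $\{\pm e_n/\gamma:n\le d\}$, so that $\sigma=1/\gamma$.

With probability at least $1-1/K$, no coordinate is selected twice in $K$ steps. On this event, each coordinate stays at 0 until it is selected. It then follows $y_1,y_2,\dots$ up to sign, because

$$y_{i+1}-y_i=s^i=\beta(y_i-y_{i-1})-\gamma\phi'(y_i).$$

So on this event $\|g_k\|^2=\lambda^2\sum_{i=1}^{k-1}s^{2i-2}$. Letting $K\to\infty$ gives

$$N(h,\beta)\ge\frac{\gamma^2\lambda^2}{1-s^2}=\frac{(s-\beta)^2}{1-s^2}.$$

Letting $s\uparrow\min\{r,1\}$ proves both remaining cases. ∎

## 6. Proof of Theorem 3

The recursion for $\ell_k$ is equivalent to the primal-averaging recursion of [3]. We solve it backwards in time, the direction in which it is stable.

**(a)** We construct coefficients satisfying

$$0\le c_k\le\tfrac L2\ell_k^2,\qquad 2c_k+(1-\theta)\ell_k\le b_k\le\ell_k.\tag{7}$$

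These inequalities hold for $b_{K+1}=\ell_{K+1}$ and $c_{K+1}=L\ell_{K+1}^2/2$. Given $b_{k+1}$ and $c_{k+1}$, write $\delta_k=1-\beta_k$ and $s_k=\alpha_k+\ell_{k+1}$, and set

$$B=b_{k+1}+\alpha_k,\qquad C=c_{k+1}+L\alpha_k\big(b_{k+1}+\alpha_k/2\big),$$
$$b_k=\beta_k(B-2\delta_kC),\qquad c_k=\beta_k^2C .$$

Then $B\le s_k$, $0\le C\le Ls_k^2/2$, and

$$B-2C=b_{k+1}-2c_{k+1}+\alpha_k\big(1-L(\alpha_k+2b_{k+1})\big)\ge(1-\theta)s_k .$$

Since $b_k-2c_k=\beta_k(B-2C)$ and $\ell_k=\beta_ks_k$, (7) holds at $k$.

These estimates also give $\delta_k(B-\delta_kC)\ge(1-\theta)\eta_k$ and $\delta_k^2C\le L\eta_k^2/2$. Let $\Psi_k=F_k-b_kX_k+c_kM_k$. Lemma 5 with $a=1$ yields

$$\Psi_{k+1}\le\Psi_k-(1-\theta)\eta_kG_k+\tfrac L2\eta_k^2\sigma^2 .$$

We have $\Psi_1=\Delta$. By (S), $\Psi_{K+1}\ge\mathbb Ef(x_{K+1}-\ell_{K+1}m_K)-f^*\ge0$. Summing proves the bound.

If $\ell_{K+1}=0$ and $\alpha_k\le\delta_k/(6L)$, then backward induction gives $\ell_k\le1/(6L)$, because $\beta_k(1+\delta_k)\le1$. Hence $\theta\le1/2$.

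**(b)** Since the stepsizes are nonincreasing, $\ell_{k+1}\le\alpha_k\beta/\delta$ and $\ell_1\le\alpha_1\beta/\delta$. The latter gives the lower bound on $\sum\eta_k$.

At step $k$, use Lemma 5 with

$$a=a_k:=1+\frac{2p_k}\delta,\qquad b=\ell_{k+1},\qquad C=\frac{\alpha_kp_k}{\delta^2},\qquad c=c_k:=\beta^2C .$$

Its hypothesis holds because

$$L\alpha_k\Big(b+\frac{\alpha_ka}2\Big)\le qL\alpha_k^2\Big(\frac12+\frac{p_k}{1+\beta}\Big)=q\alpha_kp_k=C-c .$$

Here $B-2\delta C=\alpha_k+\ell_{k+1}$, so the lemma gives

$$a_kF_{k+1}-\ell_{k+1}X_{k+1}+c_kM_{k+1}\le a_kF_k-\ell_kX_k+c_kM_k-(\eta_k+\alpha_kp_k)G_k+\alpha_kp_k\sigma^2 .$$

The sequences $a_k$ and $c_k$ are nonincreasing, $F_k$ and $M_k$ are nonnegative, and $\ell_{K+1}=0$. Summing over $k$ proves the claim. ∎

## 7. Proof of Theorem 4

We combine the heavy-ball energy [7], the auxiliary sequence of [16], and a modification of the suffix averages of Shamir and Zhang [10]. In part (a), take $\mu=0$.

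**A comparison inequality.** Let $U_k=\frac{\alpha\beta}{2\delta}M_k$ and $H_k=F_k+U_k$. Since $h\le1$, Lemma 5 applies with $a=1$, $b=0$, $c=\alpha\beta/(2\delta)$ and $C=\alpha/(2\delta)$. It gives

$$H_{k+1}\le H_k-\delta U_k+\tfrac{\alpha\delta}2(\sigma^2-G_k).\tag{8}$$

Set $x_0=x_1$ and $z_k=x_k+\frac\beta\delta(x_k-x_{k-1})$. Then $z_{k+1}=z_k-\alpha(g_k+\xi_k)$. From the definitions and (1),

$$\frac{\mathbb E\|z_k-x_k\|^2}{2\alpha}=\frac\beta\delta U_k,\qquad \beta F_{k-1}\le2\beta F_k+2\delta U_k.\tag{9}$$

Let $y$ be $x^*$ or an iterate $x_j$ with $j\le k$. Define

$$J_k(y)=\frac{\mathbb E\|z_k-y\|^2}{2\alpha}+\frac{\beta F_{k-1}+H_k}\delta .$$

Convexity gives

$$\langle g_k,z_k-y\rangle\ge f(x_k)-f(y)+\tfrac\mu2\|x_k-y\|^2+\tfrac\beta\delta\big(f(x_k)-f(x_{k-1})\big).$$

Expand $\mathbb E\|z_{k+1}-y\|^2/(2\alpha)$, apply this inequality, and add (8) divided by $\delta$. The terms in $G_k$ cancel, leaving

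$$J_{k+1}(y)\le J_k(y)-H_k-\tfrac\mu2\mathbb E\|x_k-y\|^2+\mathbb Ef(y)-f^*+\alpha\sigma^2.\tag{10}$$

**Suffix averages.** For $0\le n\le K$, put $j=K+1-n$, $t_n=n+3/\delta$, and

$$W_n=\frac1{t_n}\Big(\sum_{k=j}^KH_k+\frac{H_{K+1}}\delta\Big).$$

Note that $F_{K+1}\le3W_0$. By (9), $J_j(x_j)\le3H_j/\delta$. Sum (10) over $j\le k\le K$, first with $y=x^*$ and then with $y=x_j$. This gives

$$W_n\le\frac{J_j(x^*)}{t_n}+\alpha\sigma^2,\qquad W_n\le H_j+\frac n{t_n}\alpha\sigma^2.\tag{11}$$

For $n\ge1$ we have $t_{n-1}W_{n-1}=t_nW_n-H_j$ and $n\le t_{n-1}$. The second inequality in (11) therefore implies $W_{n-1}\le W_n+\alpha\sigma^2/t_n$. Hence

$$W_{n'}\le W_n+\alpha\sigma^2\log(t_n/t_{n'})\qquad(0\le n'\le n\le K).\tag{12}$$

**Proof of (a).** Take $n'=0$ and $n=K$ in (12), and use the first inequality in (11). The claim follows from
$$J_1(x^*)=\frac{\|x_1-x^*\|^2}{2\alpha}+\frac{(1+\beta)\Delta}\delta.$$

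**Proof of (b).** Let $D_k=\frac\mu2\mathbb E\|x_k-x^*\|^2\le F_k$. The triangle inequality, (9) and Cauchy–Schwarz give

$$\frac{\mathbb E\|z_k-x^*\|^2}{2\alpha}\le\Big(\frac1{2\alpha\mu}+\frac1\delta\Big)(2D_k+U_k).$$

The remaining part of $J_k(x^*)$ is at most $3H_k/\delta$. So $\nu J_k(x^*)\le D_k+H_k$, and (10) yields
$$J_{k+1}(x^*)\le(1-\nu)J_k(x^*)+\alpha\sigma^2.$$
It follows that $\nu J_j(x^*)\le2e^{-\nu(j-1)}\Delta+\alpha\sigma^2$.

Take $n=\min\{K,\lfloor1/\nu\rfloor\}$. Then

$$W_n\le Z:=2e^{1-\nu K}\Delta+2\alpha\sigma^2,\qquad t_n\le\frac1{2\alpha\mu}+\frac7\delta.\tag{13}$$

Indeed, if $n=\lfloor1/\nu\rfloor$, use the first inequality in (11) and $t_n\ge1/\nu$. Otherwise $\nu K\le1$, and the second inequality with $j=1$ suffices.

*Case $h>\delta$.* Here $\bar\kappa=\delta/(\alpha\mu)$, so $t_n/t_0\le4+\bar\kappa$. By (12),
$$F_{K+1}\le3Z+3\alpha\sigma^2\log(4+\bar\kappa),$$
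which implies (b).

*Case $h\le\delta$.* Here $\bar\kappa=L/\mu$. Put $n'=\lfloor1/(2h)\rfloor$, and note that $n'\le\lfloor1/\nu\rfloor$. Unrolling the iteration gives, for $k\ge j$,

$$x_k-x_j=(1-\beta^{k-j})(z_j-x_j)-\alpha\sum_{i=j}^{k-1}(1-\beta^{k-i})(g_i+\xi_i).\tag{14}$$

Take any $j\ge1$ with $0\le K+1-j\le n'$, and let $\bar F=\max_{j\le k\le K+1}F_k$. The noises are orthogonal in $L^2$. So (1), (9) and (14) give

$$\sqrt{\bar F}\le\sqrt{F_j}+\sqrt{h\beta U_j/\delta}+hn'\sqrt{\bar F}+\sqrt{hn'\alpha\sigma^2/2}.$$

Since $hn'\le1/2$ and $h\le\delta$, we get $\sqrt{\bar F}\le2\sqrt{F_j}+2\sqrt{U_j}+\sqrt{\alpha\sigma^2}$. By Cauchy–Schwarz,

$$F_{K+1}\le9(H_j+\alpha\sigma^2).\tag{15}$$

If $K\le n'$, take $j=1$. Then (b) follows because $\nu K\le1$.

Otherwise $n'\le n$, and by the definition of $W_{n'}$ some admissible $j$ has $H_j\le3W_{n'}$. Also $t_{n'}\ge1/(2h)+2/\delta$, so (13) gives $t_n/t_{n'}\le\max\{L/\mu,7/2\}$. Combining (12), (13) and (15),

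$$F_{K+1}\le54e\cdot e^{-\nu K}\Delta+\alpha\sigma^2\big(63+27\log(4+\bar\kappa)\big).$$

This implies (b), since $54e<150$ and $63<48\log4$.

**Proof of (c).** On $Lx^2/2$ with $x_1=0$ and i.i.d. noise $\pm\sigma$, Section 4 gives
$$F_K=\frac1{2L}\sum_{k\le K}G''_k\longrightarrow\frac{\rho\sigma^2}{2L}\ge\frac{\alpha\sigma^2}4.$$
This settles the case $\bar\kappa\le16$.

Now let $\bar\kappa>16$. Put $u=\max\{1/\delta,1/h\}$ and $v=1/(2\alpha\mu)$, so that $v/u=\bar\kappa/2$. Let $K\ge v$. Take a diagonal quadratic with one coordinate for each integer $n\in[u,v]$, of curvature $\lambda_n=1/(2\alpha n)\in[\mu,L]$. Start at its minimizer $0$. Let $\xi_{K+1-n}=\pm\sigma e_n$ with independent fair signs, and let all other noises vanish.

By (14), $i$ steps after it receives noise, coordinate $n$ equals $\mp\sigma y_i$, where

$$y_i=\alpha(1-\beta^i)-\frac1{2n}\sum_{l=1}^{i-1}(1-\beta^{i-l})y_l .$$

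Induction gives $\frac\alpha2(1-\beta^i)\le y_i\le\alpha$ for $i\le n$. Since $n\ge1/\delta$, we have $\beta^n\le1/2$, and so $y_n\ge\alpha/4$. Therefore

$$F_{K+1}\ge\sum_{u\le n\le v}\frac{\alpha\sigma^2}{64n}\ge\frac{\alpha\sigma^2}{64}\log\frac v{2u}=\frac{\alpha\sigma^2}{64}\log\frac{\bar\kappa}4 .$$

For $\bar\kappa>16$, this is at least an absolute constant times $\alpha\sigma^2\log(4+\bar\kappa)$. ∎
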